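\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\g}{{\mathbf g}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\av}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
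\newcommand{\im}{\operatorname{im}}
\newcommand{\Newt}{\operatorname{Newt}}

\begin{document}

\title[Reachability for almost all quivers]
{Quivers with potentials and their rigid representations:
reachability for almost all quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Derksen, Weyman and Zelevinsky conjectured that every indecomposable
representation of a nondegenerate quiver with potential whose
$E$-invariant vanishes comes from a cluster variable.
This fails for the Markov quiver, which has double arrows.
We prove the conjecture whenever no quiver in the mutation class has two
vertices joined by exactly one or two arrows.
This condition holds for almost all quivers with a given number of vertices,
and for every quiver once its arrows are tripled.
The Jacobian algebra may be infinite-dimensional.
The proof rests on a theorem about Newton polytopes in upper cluster algebras.
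Under the same condition we deduce that Jacobi-finiteness is equivalent to
the existence of a reddening sequence, and that real theta functions are
cluster monomials.
We also find the exact obstruction for a class of quivers with double arrows,
which settles the case of three vertices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \cite{dwz2}, Derksen, Weyman and Zelevinsky realized the cluster variables
of every skew-symmetric cluster algebra as representations of a quiver with
potential (QP).
Their construction is recursive, and they asked for an intrinsic description
of the representations that it produces.
In this paper we show that the description they proposed is correct for almost
all quivers.

Let $B=(b_{i,j})$ be a skew-symmetric integer $n\times n$ matrix, let $Q(B)$ be
its quiver, and let $S$ be a nondegenerate potential on $Q(B)$.
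A decorated representation $\M=(M,V)$ of $(Q(B),S)$ has a $\g$-vector
$\g_\M=(g_1,\dots,g_n)$ and an \emph{$E$-invariant}
\begin{equation}
\label{eq:E}
E(\M)=\dim\Hom(M,M)+\sum_{k=1}^n g_k\dim M(k)
\end{equation}
(the definitions are recalled in Section~\ref{sec:QP}).
We call $\M$ \emph{rigid} if $E(\M)=0$, and \emph{reachable} if some sequence of
mutations takes it to a negative representation, that is, to one with $M=0$.
Reachable representations correspond to cluster monomials, and the
indecomposable ones to cluster variables.
All of them are rigid by \cite[Corollary~7.2]{dwz2}.

\begin{conjecture}[{\cite[Section~1]{dwz2}; see also \cite{z}}]
\label{con:main}
Every indecomposable rigid representation of $(Q(B),S)$ is reachable.
\end{conjecture}

Some hypothesis is needed.
Plamondon \cite[Example~4.3]{pla} observed that the conjecture fails for a
potential on the Markov quiver, the oriented triangle with three double arrows.

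We call a skew-symmetrizable matrix $B$ \emph{thick} if every matrix
$(b'_{i,j})$ in its mutation class satisfies
\begin{equation}
\label{eq:thick}
b'_{i,j}=0\quad\text{or}\quad |b'_{i,j}b'_{j,i}|\ge 9
\qquad\text{for all $i,j$.}
\end{equation}
For skew-symmetric $B$ this says that single and double arrows never occur.
Here is our main result.

\begin{theorem}
\label{th:main}
Let $B$ be skew-symmetric and thick, and let $S$ be any nondegenerate potential
on $Q(B)$.
Then every rigid representation of $(Q(B),S)$ is reachable.
In particular, Conjecture~\ref{con:main} holds.
\end{theorem}

By Plamondon's example, double arrows cannot be allowed here.
On the other hand, thickness is the typical behavior.

\begin{corollary}
\label{cor:almost-all}
Conjecture~\ref{con:main} holds for all nondegenerate potentials in each of the
following cases.
\begin{enumerate}
\item $B=cB_0$, where $B_0$ is any skew-symmetric integer matrix and $c\ge3$ is
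an integer.
\item $|b_{i,j}|\ge3$ for all $i\ne j$, and in every oriented triangle of $Q(B)$
each multiplicity is at most half the product of the other two.
\end{enumerate}
For fixed $n$, the proportion of skew-symmetric integer matrices with entries in
$[-N,N]$ that satisfy {\rm(2)} is $1-O(N^{-1/2})$.
\end{corollary}

\begin{remark}
The conjecture is known for mutation-acyclic quivers \cite{bmrrt}, for cluster
categories of hereditary categories \cite{fg}, and for marked surfaces with
boundary \cite{qz}.
The components of the exchange graph for closed surfaces and for related
algebras are determined in \cite{yur,hl}.
A monoidal analog has recently been proved for acyclic cluster algebras
\cite{sak}.
These results use a hereditary category or a surface.
Theorem~\ref{th:main} uses neither, and it does not require the Jacobian algebra
to be finite-dimensional.
\end{remark}

We derive Theorem~\ref{th:main} from a statement in which no representations
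appear.

\begin{theorem}
\label{th:polytope}
Let $f$ be a nonzero element of an upper cluster algebra of geometric type with
a thick skew-symmetrizable exchange matrix.
Then there is a cluster in which the Newton polytope of $f$, taken with respect
to the $n$ mutable variables, meets $\R_{\ge0}^n$.
\end{theorem}

The proof is modeled on Noether's argument for plane Cremona transformations,
with denominators playing the part of multiplicities of base points.
We consider the variable $x_k$ that has the largest exponent in the denominator
of $f$.
If the mutation at $k$ does not lower this exponent, then the Newton polytope
contains a long segment on which the exponent of $x_k$ is zero.
At the midpoint of this segment the exponents of all the neighbors of $x_k$ are
nonnegative, and the remaining variables are handled by induction.
For a rigid representation, on the other hand, the Newton polytope of the cluster
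character misses $\R^n_{\ge0}$ unless the representation is negative.
This last fact is the argument of Cerulli Irelli and Labardini-Fragoso \cite{cl}
for the proper Laurent monomial property (see also \cite{cklp}), read on convex
hulls.

We give two applications.

\begin{theorem}
\label{th:finite}
For a thick skew-symmetric matrix $B$, the following are equivalent:
\begin{enumerate}
\item some nondegenerate potential on $Q(B)$ has a finite-dimensional Jacobian
algebra;
\item every nondegenerate potential on $Q(B)$ has this property;
\item $B$ has a reddening sequence.
\end{enumerate}
When they hold, the exchange graph of support $\tau$-tilting modules over each
of these algebras is connected.
\end{theorem}

Following the usual terminology for canonical bases, we call a theta function
$\vartheta_q$ of \cite{ghkk} \emph{real} if it is a Laurent polynomial and
$\vartheta_q^N=\vartheta_{Nq}$ for all $N\ge1$.

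\begin{theorem}
\label{th:theta}
For principal coefficients and a thick skew-symmetrizable exchange matrix, every
real theta function is a cluster monomial times a Laurent monomial in the frozen
variables.
\end{theorem}

Our last result concerns double arrows.
An oriented triangle with multiplicities at least $2$ is \emph{reduced} if each
multiplicity is at most half the product of the other two.
A skew-symmetric matrix $B$ is \emph{minimal} if $|b_{i,j}|\ge2$ for all $i\ne j$
and all oriented triangles of $Q(B)$ are reduced.
A quiver is \emph{mutation-cyclic} if no quiver in its mutation class is acyclic.
An \emph{obstruction} in a QP is a mutation-cyclic full subquiver on three
vertices such that the restriction of the QP to it has a finite-dimensional
Jacobian algebra.

\begin{theorem}
\label{th:double}
Let $S$ be a nondegenerate potential on $Q(B)$.
\begin{enumerate}
\item If $B$ is minimal, then Conjecture~\ref{con:main} holds if and only if no QP
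in the mutation class of $(Q(B),S)$ contains an obstruction.
\item If $n=3$, then Conjecture~\ref{con:main} fails if and only if $Q(B)$ is
mutation-cyclic and the Jacobian algebra is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{remark}
Our methods give nothing new for mutation classes that contain a single arrow.
In particular, we do not settle the reachability problem for preprojective
algebras or Grassmannians, or for arbitrary quivers with a reddening sequence.
\end{remark}

Sections~\ref{sec:upper} and~\ref{sec:QP} contain the background.
Theorem~\ref{th:polytope} is proved in Section~\ref{sec:polytope}, and
Theorem~\ref{th:main} in Section~\ref{sec:reach}.
In Section~\ref{sec:generic} we show that almost all matrices are thick.
The two applications are in Section~\ref{sec:applications}.
The concluding Section~\ref{sec:double} proves Theorem~\ref{th:double} by a
different descent, which works with $\g$-vectors.

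\section{Background on upper cluster algebras}
\label{sec:upper}

We follow \cite{ca4} and write $[b]_+=\max(b,0)$ and $[1,n]=\{1,\dots,n\}$.
Let $\TT_n$ be the $n$-regular tree with edges labeled by $[1,n]$.
A seed pattern of geometric type attaches to each $t\in\TT_n$ an integer
$m\times n$ matrix $\tilde B(t)=(b_{i,j}(t))$ and variables
$x_{1;t},\dots,x_{m;t}$.
The \emph{frozen} variables $x_{n+1},\dots,x_m$ do not depend on~$t$.
The top $n\times n$ block $B(t)$ satisfies $d_ib_{i,j}(t)=-d_jb_{j,i}(t)$ for fixed
positive integers $d_1,\dots,d_n$.
We drop $t$ from the notation when it is clear.
Along an edge labeled $k$, the entries in row $k$ and column $k$ change sign, every
other entry $b_{i,j}$ becomes
\begin{equation}
\label{eq:B-mutation}
b_{i,j}+[b_{i,k}]_+[b_{k,j}]_+-[-b_{i,k}]_+[-b_{k,j}]_+,
\end{equation}
and $x_k$ is replaced by the variable $x'_k$ given by
\begin{equation}
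\label{eq:exchange}
x_kx'_k=P_k,\qquad
P_k=\prod_{i=1}^m x_i^{[b_{i,k}]_+}+\prod_{i=1}^m x_i^{[-b_{i,k}]_+}.
\end{equation}

Put $R=\Z[x_{n+1}^{\pm1},\dots,x_m^{\pm1}]$.
The \emph{upper cluster algebra} \cite{ca3} is
$$
\U=\bigcap_{t\in\TT_n}R[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}].
$$
For a nonzero Laurent polynomial $f$ in $x_{1;t},\dots,x_{n;t}$ over $R$, let
$\Newt_t(f)\subset\R^n$ be the convex hull of the exponent vectors that occur
in~$f$.
Since $R$ is a domain, we have
$\Newt_t(f_1f_2)=\Newt_t(f_1)+\Newt_t(f_2)$.
The \emph{denominator vector} of $f$ at $t$ has components
$$
\delta_i(f;t)=-\min\{a_i:\ (a_1,\dots,a_n)\in\Newt_t(f)\}.
$$
Finally, let $K_{k;t}$ be the ring of Laurent polynomials over $R$ in the $x_{i;t}$
with $i\in[1,n]\setminus\{k\}$.

The next lemma is standard; compare \cite[Section~4]{ca3} and \cite{rs}.
It describes how a Newton polytope changes under a mutation, in the manner of
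\cite{acgk}.

\begin{lemma}
\label{lem:denominators}
Let $0\ne f\in\U$, and let $t$ and $t'$ be joined by an edge labeled $k$.
Write $f=\sum_sf_sx_k^s$ with $f_s\in K_{k;t}$, where $x_k=x_{k;t}$.
Then:
\begin{enumerate}
\item $f_sP_k^s\in K_{k;t}$ for all $s\in\Z$;
\item $\delta_k(f;t')=\max\{s:f_s\ne0\}$;
\item $\delta_j(f;t')=\delta_j(f;t)$ for $j\ne k$;
\item $\delta_k(f;t)+\delta_k(f;t')\ge|b_{k,j}(t)|\,\delta_j(f;t)$ for $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, the expansion of $f$ at $t'$ is
$\sum_s(f_sP_k^s)(x'_k)^{-s}$.
This gives (1) and~(2).
The variable $x_j$ is absent from at least one of the two terms of $P_k$.
Hence $f_s$ and $f_sP_k^s$ have the same order in $x_j$, which gives~(3).

By (2), the left side of (4) is the width of $\Newt_t(f)$ in the $k$-th
coordinate.
So we may assume that $\delta=\delta_j(f;t)$ is positive.
By (1) applied to the index $j$, the coefficient of $x_j^{-\delta}$ in $f$ is a
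nonzero multiple of $P_j^\delta$.
The width of $\Newt_t(P_j^\delta)$ in the $k$-th coordinate is
$|b_{k,j}(t)|\,\delta$, and (4) follows.
\end{proof}

\section{Background on quivers with potentials and their representations}
\label{sec:QP}

We use the conventions of \cite{dwz1,dwz2} and work over $\C$.
For skew-symmetric $B$, the quiver $Q(B)$ has vertex set $[1,n]$ and $[b_{i,j}]_+$
arrows from $j$ to $i$.
The Jacobian algebra $\Pcal$ of a potential $S$ is the quotient of the complete
path algebra by the closure of the ideal generated by the cyclic derivatives
$\partial_aS$.
Let $\mm\subset\Pcal$ be the ideal generated by the arrows.
The potential is \emph{nondegenerate} if no sequence of QP-mutations creates an
oriented $2$-cycle.

A (decorated) representation $\M=(M,V)$ consists of a finite-dimensional
$\Pcal$-module $M$, necessarily killed by a power of $\mm$, and of
finite-dimensional vector spaces $V(1),\dots,V(n)$.
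For a vertex $k$, let $M_{\rm out}(k)$ be the direct sum of the spaces $M(h(b))$
over the arrows $b$ leaving $k$, and let $M_{\rm in}(k)$ be the direct sum of the
spaces $M(t(a))$ over the arrows $a$ entering $k$.
There are maps
$$
M(k)\xrightarrow{\ \beta_k\ }M_{\rm out}(k)
\xrightarrow{\ \gamma_k\ }M_{\rm in}(k)
$$
with composite zero.
The components of $\beta_k$ are the arrows $b$, and those of $\gamma_k$ are the
elements $\partial_{ba}S$ defined by $\partial_aS=\sum_b(\partial_{ba}S)\,b$.
One sets
$$
g_k=\dim\ker\gamma_k-\dim M(k)+\dim V(k),\qquad h_k=-\dim\ker\beta_k,
$$
and
$$
F_\M(y_1,\dots,y_n)=\sum_{\e}\chi(\Gr_\e(M))\,y_1^{e_1}\cdots y_n^{e_n},
$$
where $\Gr_\e(M)$ is the variety of submodules with dimension vector $\e$.

The mutation $\mu_k$ of representations is an involution up to right-equivalence.
It preserves direct sums and indecomposability \cite[Section~10]{dwz1}.
We need the following results of \cite{dwz2}, in which primes refer to
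$\M'=\mu_k(\M)$.

\begin{proposition}
\label{pr:dwz}
Let $\M$ be a representation of a nondegenerate QP $(Q(B),S)$.
\begin{enumerate}
\item {\rm\cite[Lemma~5.2]{dwz2}}
We have $g_k=h_k-h'_k=-g'_k$, and
$g'_j=g_j+[b_{j,k}]_+g_k-b_{j,k}h_k$ for $j\ne k$.
If $y'_k=y_k^{-1}$ and $y'_j=y_jy_k^{[b_{k,j}]_+}(1+y_k)^{-b_{k,j}}$ for $j\ne k$,
then
$$
(1+y_k)^{h_k}F_\M(y)=(1+y'_k)^{h'_k}F_{\M'}(y').
$$
\item {\rm\cite[Theorem~7.1]{dwz2}} $E(\M')=E(\M)$.
\item {\rm\cite[Corollary~8.3 and (9.1)]{dwz2}}
If $\M$ is rigid, then $h_k=\min(g_k,0)$.
\end{enumerate}
\end{proposition}

Fix $t_0\in\TT_n$ with $B(t_0)=B$.
For $t\in\TT_n$ and $\ell\in[1,n]$, let $\M_{\ell;t}$ be the representation of
$(Q(B),S)$ obtained by mutating the negative simple representation at $\ell$ along
the path from $t$ to $t_0$.
Its $\g$-vector is the $\g$-vector $\g_{\ell;t}$ of the cluster variable
$x_{\ell;t}$, and $\g_{1;t},\dots,\g_{n;t}$ form a basis of $\Z^n$
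\cite[Theorems~5.1 and~1.7]{dwz2}.

We also need the description of $E(\M)$ by injective copresentations
\cite{df,cls}.
We include the proof, because $\Pcal$ may be infinite-dimensional.
Choose any $p>\dim M$ and put $\Lambda=\Pcal/\mm^p$.
Let $S_k$ be the simple $\Lambda$-module at $k$, and $I_k$ its injective hull.

\begin{lemma}
\label{lem:copresentation}
There is an exact sequence $0\to M\to I^0\xrightarrow{\varphi}I^1$ of
$\Lambda$-modules, with $I^0$ and $I^1$ injective, in which $I_k$ has multiplicity
$-h_k$ in $I^0$ and multiplicity $g_k-h_k$ in $I^1$.
The representation $\M$ is rigid if and only if the map
$\Hom(M,I^0)\to\Hom(M,I^1)$ is surjective.
In that case the two multiplicities are $[-g_k]_+$ and $[g_k]_+$.
\end{lemma}

\begin{proof}
Clearly $\Hom(S_k,M)=\ker\beta_k$.
An extension of $S_k$ by $M$ is obtained by adding a vector at $k$ and prescribing
its image $z\in M_{\rm out}(k)$.
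The Jacobian relations say that $\gamma_kz=0$, and the extension is killed by
$\mm^p$ for reasons of dimension.
Two choices of $z$ give equivalent extensions exactly when they differ by an
element of $\im\beta_k$.
Thus $\Ext^1_\Lambda(S_k,M)=\ker\gamma_k/\im\beta_k$, a space of dimension
$g_k-h_k-\dim V(k)$.
We take a minimal injective copresentation of $M$ and add $I_k^{\dim V(k)}$ to its
last term for each $k$.

Since $\dim\Hom(M,I_k)=\dim M(k)$, formula \eqref{eq:E} says that $E(\M)$ is the
dimension of the cokernel of $\Hom(M,I^0)\to\Hom(M,I^1)$.
The last assertion follows from Proposition~\ref{pr:dwz}(3).
\end{proof}

\section{Newton polytopes in upper cluster algebras}
\label{sec:polytope}

\begin{proof}[Proof of Theorem~\ref{th:polytope}]
We argue by induction on $n$, the case $n=0$ being trivial.
Choose $t_0\in\TT_n$ so that the nonnegative integer
$\sum_i[\delta_i(f;t_0)]_+$ is as small as possible.
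Write $\delta_i=\delta_i(f;t_0)$ and $b_{i,j}=b_{i,j}(t_0)$.
If all $\delta_i\le0$, then $\Newt_{t_0}(f)\subset\R^n_{\ge0}$ and we are done.
Otherwise choose $k$ for which $\sqrt{d_k}\,\delta_k$ is largest.
Let $t_1$ be joined to $t_0$ by the edge labeled $k$, and put
$$
\delta=\delta_k,\qquad\delta'=\delta_k(f;t_1).
$$
By Lemma~\ref{lem:denominators}(3) and the choice of $t_0$, we have
$\delta'\ge\delta>0$.
Set
$$
\lambda=\frac{\delta\delta'}{\delta+\delta'},\qquad
A=\{j\in[1,n]:b_{j,k}\ne0\},\qquad
J=[1,n]\setminus(A\cup\{k\}).
$$

\smallskip
\noindent{\bf Step 1.}
We show that
\begin{equation}
\label{eq:noether}
\lambda\,|b_{j,k}|\ge2\delta_j\qquad(j\in A).
\end{equation}
We may assume that $\delta_j>0$.
Put $a=\delta_j\sqrt{d_j/d_k}$ and $b=\sqrt{|b_{j,k}b_{k,j}|}$.
Then $b\ge3$ by thickness, and
$$
|b_{k,j}|=b\sqrt{d_j/d_k},\qquad|b_{j,k}|=b\sqrt{d_k/d_j}.
$$
The choice of $k$ gives $a\le\delta\le\delta'$, and
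Lemma~\ref{lem:denominators}(4) gives $\delta+\delta'\ge ab$.
Since $(\delta-a)(\delta'-a)\ge0$, we obtain
$$
\delta\delta'\ge a(\delta+\delta')-a^2\ge a(\delta+\delta')(1-1/b).
$$
Hence $\lambda\ge a(1-1/b)$, and
$\lambda|b_{j,k}|\ge(b-1)\delta_j\ge2\delta_j$, as required.

\smallskip
\noindent{\bf Step 2.}
Next we produce an element of an upper cluster algebra of smaller rank.
Let $\TT_J\subset\TT_n$ be the subtree of vertices reached from $t_0$ along edges
with labels in $J$.
We have $b_{k,l}=b_{l,k}=0$ for $l\in J$.
So by \eqref{eq:B-mutation}, row $k$ and column $k$ of $\tilde B(t)$ are the same
for all $t\in\TT_J$.
The variables $x_k$ and $x_j$ $(j\in A)$, and the binomial $P_k$, are also the
same for all these $t$.
Furthermore, $x_k$ does not occur in the exchange relations along the edges of
$\TT_J$.
Therefore the rings $K_{k;t}$ $(t\in\TT_J)$ have a common field of fractions, and
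the coefficients $f_s$ in the expansion $f=\sum_sf_sx_k^s$ do not depend on
$t\in\TT_J$.

By Lemma~\ref{lem:denominators}(1) and (2), the elements
$$
u=f_{-\delta}P_k^{-\delta},\qquad v=f_{\delta'}
$$
are nonzero and belong to $K_{k;t}$ for every $t\in\TT_J$.
Hence so does
$$
w=u^{\delta'}v^{\delta}.
$$
Now $\bigcap_{t\in\TT_J}K_{k;t}$ is the upper cluster algebra of the seed pattern
on $\TT_J$ obtained by deleting $x_k$ and freezing the $x_j$ with $j\in A$.
Its exchange matrices are principal submatrices of the matrices $B(t)$, so they
are thick.
The Newton polytope of $w$ for this pattern is the projection of $\Newt_t(w)$ to
$\R^J$.
By induction, there are a vertex $t\in\TT_J$ and a point of $\Newt_t(w)$ whose
coordinates indexed by $J$ are nonnegative.
Dividing this point by $\delta+\delta'$, we get
$$
\av\in\frac1{\delta+\delta'}\Newt_t(w),\qquad
a_k=0,\qquad a_l\ge0\quad(l\in J).
$$

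\smallskip
\noindent{\bf Step 3.}
We claim that $\Newt_t(f)$ meets $\R^n_{\ge0}$ for this $t$.
Let $\e_k$ be the $k$-th unit vector.
The terms $f_{-\delta}x_k^{-\delta}$ and $f_{\delta'}x_k^{\delta'}$ of $f$ show that
$\Newt_t(f)$ contains both
$$
\Newt_t(u)+\delta\Newt_t(P_k)-\delta\e_k
\qquad\text{and}\qquad
\Newt_t(v)+\delta'\e_k.
$$
Taking their convex combination with the weights $\delta'/(\delta+\delta')$ and
$\delta/(\delta+\delta')$, we find that
$$
\Newt_t(f)\supseteq\frac1{\delta+\delta'}\Newt_t(w)+\lambda\Newt_t(P_k).
$$
The polytope $\Newt_t(P_k)$ is the segment with endpoints
$\bb^\pm=([\pm b_{i,k}]_+)_{i\in[1,n]}$.
So $\Newt_t(f)$ contains the points $\av+\lambda\bb^+$ and $\av+\lambda\bb^-$, and
hence their midpoint~$\mathbf c$.

We have $c_k=0$, and $c_l=a_l\ge0$ for $l\in J$.
Let $j\in A$.
One of the two points $\av+\lambda\bb^\pm$ has $j$-th coordinate $a_j$, so
$a_j\ge-\delta_j(f;t)$.
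No edge of $\TT_J$ is labeled $j$, so $\delta_j(f;t)=\delta_j$ by
Lemma~\ref{lem:denominators}(3).
Using \eqref{eq:noether}, we conclude that
$$
c_j=a_j+\tfrac12\lambda|b_{j,k}|\ge-\delta_j+\tfrac12\lambda|b_{j,k}|\ge0.
$$
Thus $\mathbf c\in\R^n_{\ge0}$, which finishes the proof.
\end{proof}

\begin{example}
The constant $9$ in \eqref{eq:thick} cannot be replaced by $4$.
For the Markov quiver without frozen variables, the element
$(x_1^2+x_2^2+x_3^2)/x_1x_2x_3$ is given by the same formula in every cluster.
All points of its Newton polytope have coordinate sum $-1$.
\end{example}

\section{Reachability of rigid representations}
\label{sec:reach}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider the seed pattern with principal coefficients at $t_0$: the matrix
$\tilde B(t_0)$ consists of $B$ with the $n\times n$ identity matrix below it.
Put $\hat y_{j;t}=\prod_{i=1}^{2n}x_{i;t}^{b_{i,j}(t)}$.
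Given a representation $\M$, let $\M_t$ be obtained from it by mutating along the
path from $t_0$ to $t$.
Write $\g_{\M_t}=(g_{1;t},\dots,g_{n;t})$, and set
$$
X_t=x_{1;t}^{g_{1;t}}\cdots x_{n;t}^{g_{n;t}}\,
F_{\M_t}(\hat y_{1;t},\dots,\hat y_{n;t}).
$$
We deduce the theorem from two lemmas.

\begin{lemma}
\label{lem:character}
The element $f=X_{t_0}$ is nonzero and belongs to $\U$.
For every $t$, each point of $\Newt_t(f)$ has the form $\g_{\M_t}+B(t)\e$, where
$\e$ is a convex combination of dimension vectors of submodules of the module
underlying $\M_t$.
\end{lemma}

\begin{lemma}
\label{lem:proper}
If $\M=(M,V)$ is rigid and $N\subseteq M$ is a nonzero submodule, then
$\sum_kg_k\dim N(k)<0$.
\end{lemma}

Suppose that $\M$ is rigid.
By Theorem~\ref{th:polytope} and Lemma~\ref{lem:character}, there are a vertex $t$
and a convex combination $\e$ as above such that $\g+B(t)\e\in\R^n_{\ge0}$, where
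$\g=\g_{\M_t}$.
Since $\e\in\R^n_{\ge0}$ and $B(t)$ is skew-symmetric, we get
$$
\e\cdot\g=\e\cdot(\g+B(t)\e)\ge0.
$$
The representation $\M_t$ is rigid by Proposition~\ref{pr:dwz}(2).
So Lemma~\ref{lem:proper} forces $\e=0$, and therefore $\g\in\Z^n_{\ge0}$.
Applying Lemma~\ref{lem:proper} once more, now to the whole module underlying
$\M_t$, we see that this module is zero.
Thus $\M$ is reachable.
It remains to prove the lemmas.

\smallskip
\noindent\emph{Proof of Lemma~\ref{lem:character}.}
The monomials $\hat y_{j;t_0}$ are algebraically independent and $F_\M$ has
constant term $1$, so $f\ne0$.
It suffices to show that $X_t/X_{t'}$ is a Laurent monomial in the frozen variables
whenever $t$ and $t'$ are joined by an edge, say with label $k$.
The $\hat y_j$ transform by the rule in Proposition~\ref{pr:dwz}(1), see
\cite[Proposition~3.9]{ca4}.
That proposition and \eqref{eq:exchange} give
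\begin{align*}
F_{\M_t}(\hat y)&=(1+\hat y_k)^{-g_k}\,\hat y_k^{-h'_k}\,F_{\M_{t'}}(\hat y'),\\
x_k^{g_k}&=(x'_k)^{-g_k}(1+\hat y_k)^{g_k}\prod_{i=1}^{2n}x_i^{[-b_{i,k}]_+g_k}.
\end{align*}
So $X_t$ is the product of $F_{\M_{t'}}(\hat y')$ and a Laurent monomial.
In this monomial $x'_k$ has exponent $-g_k=g'_k$.
For $j\in[1,n]\setminus\{k\}$, the exponent of $x_j$ is
$$
g_j+[-b_{j,k}]_+g_k-b_{j,k}h'_k=g_j+[b_{j,k}]_+g_k-b_{j,k}h_k=g'_j,
$$
as needed.

\smallskip
\noindent\emph{Proof of Lemma~\ref{lem:proper}.}
We use the copresentation in Lemma~\ref{lem:copresentation}.
Every map $N\to I^1$ extends to $M$, and the extension lifts to $I^0$ because $\M$
is rigid.
So the sequence
$$
0\to\Hom(N,M)\to\Hom(N,I^0)\to\Hom(N,I^1)\to0
$$
is exact.
Counting dimensions, we get $\sum_kg_k\dim N(k)=-\dim\Hom(N,M)<0$.
\end{proof}

\begin{remark}
The proof is effective.
In Section~\ref{sec:polytope}, the minimality of $t_0$ is used only to get
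$\delta'\ge\delta$.
One can instead mutate at the vertex $k$ chosen there for as long as this lowers
$\delta_k$.
If any two vertices of each quiver in the mutation class are joined by at least
three arrows, then $J$ is always empty.
In this case a rigid representation becomes negative if one repeatedly mutates at
a vertex with the largest denominator exponent.
\end{remark}

\section{Almost all matrices are thick}
\label{sec:generic}

In this section and in Section~\ref{sec:double}, all matrices are skew-symmetric.
We write $i\to j$ when $b_{i,j}>0$, and call $b_{i,j}$ the \emph{weight} of this
arrow.
These arrows are opposite to those of $Q(B)$; this does not affect which triples
form oriented triangles.

The following lemma is a variant of Warkentin's lemma on forks \cite{war}; see
also \cite[Section~6]{fn}.

\begin{lemma}
\label{lem:fork}
Let $B$ be obtained from a minimal matrix $B_0$ by a sequence of mutations in which
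no index is used twice in a row.
Let $p$ be the last index; for the empty sequence, conditions involving $p$ are
void.
\begin{enumerate}
\item Any two vertices are joined by an arrow, whose weight is at least the
smallest weight in $B_0$.
\item If $u\to p\to v$, then $b_{v,u}\ge\max(b_{u,p},b_{p,v})$.
\item Every oriented triangle that does not contain $p$ is reduced.
\item An oriented triangle whose vertices are all in-neighbors, or all
out-neighbors, of a fourth vertex does not contain $p$.
\item If $k\ne p$ and $i\to k\to j$, then
$b_{i,j}+b_{i,k}b_{k,j}\ge\max(b_{i,k},b_{k,j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1)--(3) hold for $B_0$.
We show that they imply (4) and (5), and then that they hold for $\mu_k(B)$ with
last index $k\ne p$.

Let $u\to p\to v\to u$ be a triangle and $y$ a fourth vertex.
By (2), $y\to p$ implies $v\to y$, and $p\to y$ implies $y\to u$.
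This proves (4).

In (5) we may assume that $j\to i$.
If the triangle $i\to k\to j\to i$ is reduced, then the left side is at least
$b_{i,k}b_{k,j}/2$, which suffices.
Otherwise $p\in\{i,j\}$ by (3).
If $p=i$, then $b_{k,j}\ge\max(b_{j,i},b_{i,k})$ by (2), and the left side is at
least $(b_{i,k}-1)b_{k,j}\ge b_{k,j}$.
The case $p=j$ is symmetric.

For $\mu_k(B)$, statements (1) and (2) follow at once from (5).
Also by (5), every old in-neighbor of $k$ points to every old out-neighbor of $k$
in $\mu_k(B)$.
So an oriented triangle of $\mu_k(B)$ that avoids $k$ lies inside one of these two
sets, where no arrow has changed.
It is reduced by (4) and (3) for $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost-all}]
By \eqref{eq:B-mutation}, divisibility of all entries by $c$ is preserved by
mutations.
So $B$ is thick in case (1).
In case (2) it is thick by Lemma~\ref{lem:fork}(1).
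In both cases Theorem~\ref{th:main} applies.
For $N\ge5$, condition (2) holds as soon as $\sqrt{2N}\le|b_{i,j}|\le N$ for all
$i\ne j$.
The proportion of matrices that violate this is $O(N^{-1/2})$.
\end{proof}

\section{Applications to cluster algebras}
\label{sec:applications}

A matrix $B$ has a \emph{reddening sequence} if there is $t\in\TT_n$ such that
$\g_{1;t},\dots,\g_{n;t}$ are the vectors $-\e_1,\dots,-\e_n$ in some order.
By the duality in \cite{nz}, this agrees with the usual definition in terms of
$\mathbf c$-vectors.

\begin{proof}[Proof of Theorem~\ref{th:finite}]
$(1)\Rightarrow(3)$.
If $\Pcal$ is finite-dimensional, then the indecomposable injective
$\Pcal$-module at $k$ has $\g$-vector $-\e_k$.
The direct sum of these modules is rigid by Lemma~\ref{lem:copresentation}.
By Theorem~\ref{th:main}, its $n$ summands are right-equivalent to
$\M_{1;t},\dots,\M_{n;t}$ for a single $t$.

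$(3)\Rightarrow(2)$.
This implication is well known and does not use thickness.
For each $k$ there is a rigid representation $(M,V)$ with $\g$-vector $-\e_k$.
By Lemma~\ref{lem:copresentation}, $M$ is the injective hull of $S_k$ over
$\Pcal/\mm^p$ for all large $p$.
So $\dim\Pcal/\mm^p$ is bounded, and $\Pcal$ is finite-dimensional.

$(2)\Rightarrow(1)$.
Nondegenerate potentials exist by \cite[Corollary~7.4]{dwz1}.

For the last assertion we use the dual notion of a support $\tau^{-1}$-tilting
pair, which gives an isomorphic exchange graph \cite[Theorem~2.14]{air}.
By Lemma~\ref{lem:copresentation} and the dual of \cite[Proposition~2.4]{air},
these pairs are the rigid representations that are direct sums of $n$ pairwise
nonisomorphic indecomposables.
Such a pair is determined by the $\g$-vectors of its summands
\cite[Theorem~5.5]{air}.
By Theorem~\ref{th:main}, these vectors are $\g_{1;t},\dots,\g_{n;t}$ for some $t$.
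Conversely, every $t$ gives such a pair, and the pairs for adjacent vertices of
$\TT_n$ share $n-1$ summands.
So the exchange graph is connected.
\end{proof}

\begin{remark}
Infinite-dimensionality of Jacobian algebras is usually proved by inequalities of
Golod--Shafarevich type \cite{is,ct}, which give sufficient conditions.
For thick matrices and nondegenerate potentials, Theorem~\ref{th:finite} gives a
necessary and sufficient one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:theta}]
We use the following facts from \cite[Sections~3, 4 and 7.1]{ghkk}.
A theta function that is a Laurent polynomial belongs to $\U$.
Its expansion in any cluster has nonnegative coefficients.
This expansion is the sum of the final monomials of the broken lines, in the
scattering diagram of that cluster, that have a given initial exponent and end at
a given generic point of the positive chamber.
The positive chamber is the cone where all mutable exponents are nonnegative, and
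its interior meets no wall.
If the initial exponent lies in this cone, then the theta function is the
corresponding monomial.

A segment of a broken line that carries the exponent $q'$ is traversed in the
direction $-q'$.
So if the final exponent lies in the positive chamber, then the last segment,
traced backwards, never meets a wall, and the line has no bends.
Therefore a theta function whose expansion contains a monomial with nonnegative
mutable exponents is equal to that monomial.

Let $\vartheta_q$ be real, and choose a cluster as in Theorem~\ref{th:polytope}.
Some convex combination of the mutable exponent vectors of $\vartheta_q$ lies in
$\R^n_{\ge0}$, and its weights can be taken to be rational, say with common
denominator $N$.
Since the coefficients are nonnegative, $\vartheta_q^N=\vartheta_{Nq}$ contains a
monomial with nonnegative mutable exponents.
Hence $\vartheta_q^N$ is such a monomial, and so is $\vartheta_q$.
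\end{proof}

\section{Double arrows}
\label{sec:double}

We keep the arrow notation of Section~\ref{sec:generic}.
For a pair $(B,\g)$ with $\g\in\Z^n$, define $\mu_k(B,\g)=(\mu_k(B),\g')$ by
\begin{equation}
\label{eq:g-mutation}
g'_k=-g_k,\qquad
g'_j=g_j+[b_{j,k}]_+[g_k]_+-[b_{k,j}]_+[-g_k]_+\quad(j\ne k).
\end{equation}
By Proposition~\ref{pr:dwz}, the $\g$-vectors of rigid representations mutate by
this rule.
The rule commutes with $(B,\g)\mapsto(-B,-\g)$, and with restriction to any set of
indices containing $k$.

For a path $i\to k\to j$, put
$$
D(i,k,j)=b_{k,j}g_i+b_{j,i}g_k+b_{i,k}g_j.
$$
This expression is cyclically symmetric, so it defines a number $D$ for every
oriented triangle.
Substituting \eqref{eq:B-mutation} and \eqref{eq:g-mutation} shows that the
mutation at $k$ gives
\begin{equation}
\label{eq:D}
D'(k,i,j)=D(i,k,j).
\end{equation}

For $I\subseteq[1,n]$, let $\Pcal_I$ be the Jacobian algebra of the restriction of
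the QP to $I$.
It is the quotient of $\Pcal$ by the closed ideal generated by the vertices outside
$I$.
Let $\Gamma_I$ be the left exact functor that takes the largest submodule supported
on $I$.
In the notation of Lemma~\ref{lem:copresentation}, $\Gamma_I(I_k)$ is the injective
hull of $S_k$ over $\Pcal_I/\mm^p$ if $k\in I$, and it is zero otherwise.

\begin{lemma}
\label{lem:quadratic}
Let $\g$ be the $\g$-vector of a rigid representation.
Suppose that $I$ spans an acyclic subquiver and that $\g|_I\ne0$.
Let $\pi_{i,j}$ be the number of paths from $i$ to $j$ inside $I$, counted with
weights and including the trivial paths.
Then
\begin{equation}
\label{eq:quadratic}
\sum_{i,j\in I}\pi_{i,j}\bigl([g_i]_+[g_j]_++[-g_i]_+[-g_j]_+\bigr)
>\sum_{i,j\in I}\pi_{i,j}[-g_i]_+[g_j]_+.
\end{equation}
\end{lemma}

\begin{proof}
Take the copresentation in Lemma~\ref{lem:copresentation} with $p>n$.
Let $\psi:I^0\to I^1$ be any map.
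By rigidity and the injectivity of $I^0$, there is $\eta\in\End(I^0)$ such that
$\psi-\varphi\eta$ vanishes on $M$.
This difference then factors through $\varphi$.
So the map
$$
\End(I^0)\oplus\End(I^1)\to\Hom(I^0,I^1),\qquad
(\eta,\eta')\mapsto\varphi\eta+\eta'\varphi,
$$
is surjective.
The functor $\Gamma_I$ is full on injective modules, so the map remains surjective
after we apply $\Gamma_I$.
Its kernel then contains the nonzero element $({\rm id},-{\rm id})$.
Since $\Pcal_I$ is a path algebra, we have
$\dim\Hom(\Gamma_I(I_i),\Gamma_I(I_j))=\pi_{i,j}$ for $i,j\in I$.
Comparing dimensions gives \eqref{eq:quadratic}.
\end{proof}

We call $(B,\g)$ \emph{admissible} if every pair obtained from it by mutations has
the following two properties:
\begin{enumerate}
\item[(A1)] inequality \eqref{eq:quadratic} holds for all acyclic $I$ with
$\g|_I\ne0$;
\item[(A2)] $D\ge0$ for every reduced triangle.
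\end{enumerate}

\begin{proposition}
\label{pr:descent}
If $B$ is minimal and $(B,\g)$ is admissible, then some sequence of mutations takes
$\g$ into $\Z^n_{\ge0}$.
\end{proposition}

\begin{proof}
Call an arrow $u\to v$ \emph{short} if $g_u<0$ and $g_u+g_v<0$.
Suppose that $u\to v$ has weight $b\ge2$ and that $g_u<0$.
If $g_v>0$, then (A1) gives $g_u^2+g_v^2>b|g_u|g_v$.
Dividing by the larger of $|g_u|$ and $g_v$, we see that
\begin{equation}
\label{eq:gap}
\begin{aligned}
|g_u|&>(b-1)g_v&&\text{if the arrow is short,}\\
g_v&>(b-1)|g_u|&&\text{otherwise.}
\end{aligned}
\end{equation}
The first line is trivially true when $g_v\le0$.

We construct a sequence of mutations as in Lemma~\ref{lem:fork}.
With $p$ denoting the last index used, we maintain three conditions:
\begin{enumerate}
\item[(K1)] every oriented triangle that contains a short arrow has $D\ge0$;
\item[(K2)] no short arrow ends at $p$;
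\item[(K3)] if $g_p<0$, then some short arrow starts at $p$.
\end{enumerate}
They hold at the start by (A2).
Assume that they hold for the current pair, and that $\g$ has a negative component.

\smallskip
\noindent{\bf Step 1.}
\emph{Suppose that $u\to r\to v$ and $u\to v$, and that $u\to r$ is the only short
arrow among these three. Then $D(u,r,v)>0$.}

Put $a=-g_u$, $c=g_v$, $z=|g_r|$, $\alpha=b_{u,r}$, $\beta=b_{r,v}$ and
$\gamma=b_{u,v}$.
Then $D(u,r,v)=\alpha c-\beta a-\gamma g_r$ and $c\ge a>0$.
If $g_r\le0$, then $z\le c$, and (A1) reads
$$
a^2+z^2+c^2+\alpha az>(\gamma+\alpha\beta)ac+\beta zc.
$$
Dividing by $c$, we get
$c>(\gamma-1+\alpha(\beta-1))a+(\beta-1)z\ge\beta a$, which suffices.
If $g_r>0$, then $z<a$, and (A1) reads
$$
a^2+z^2+c^2+\beta zc>\alpha az+(\gamma+\alpha\beta)ac.
$$
Using $z^2<\alpha az$ and dividing by $c$, we get $c>(\gamma-1+\beta)a$.
Hence $\alpha c\ge2c>\beta a+\gamma z$.

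\smallskip
\noindent{\bf Step 2.}
\emph{If $u\to v\to w\to u$ and $u\to v$ is short, then $g_w>0$ and $v\to w$ is not
short.}

Put $\alpha=b_{u,v}$, $\beta=b_{v,w}$ and $\gamma=b_{w,u}$.
By (K1) we have $D=\beta g_u+\gamma g_v+\alpha g_w\ge0$.
By (K2), $v\ne p$, so Lemma~\ref{lem:fork}(5) gives $\gamma\le\beta(\alpha-1)$.
Together with \eqref{eq:gap}, this gives $\beta g_u+\gamma g_v<0$, whence $g_w>0$.
If $v\to w$ were short, then $w\ne p$, and so $\alpha\le\gamma(\beta-1)$.
Then \eqref{eq:gap} would give $\gamma g_v+\alpha g_w<0$, contradicting $D\ge0$.

\smallskip
\noindent{\bf Step 3.}
\emph{Choice of the next index.}
For a vertex $y$ with $g_y<0$, let $L(y)$ be the set of heads of the short arrows
starting at $y$.
This set contains no oriented triangle.
Indeed, such a triangle would be reduced by Lemma~\ref{lem:fork}(3) and (4).
The mutation at $y$ would leave its arrows unchanged and make its three components
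of $\g$ negative, contrary to (A2).
So the arrows order $L(y)$ linearly.

Let $x$ be the first index at which $\g$ takes its minimum value $-\rho$.
Let $r$ be the sink of $L(x)$ if $L(x)\ne\emptyset$, and let $r=x$ otherwise.
By (K2) and (K3), $r\ne p$.
We claim that for every arrow $r\to j$:
\begin{enumerate}
\item[(a)] $g_j>0$, and $r\to j$ is not short;
\item[(b)] if $v\to r$ is short and $v\to j$, then $v\to j$ is not short.
\end{enumerate}
If $x\to j$, then $j\notin L(x)$ by the choice of $r$.
So $g_j\ge\rho$, and both claims are clear.
Otherwise $x\to r\to j\to x$, and (a) follows from Step~2.
Suppose that $v\to r$ and $v\to j$ are both short.
Then $v\ne x$, and the arrow between $v$ and $x$ is short.
If $v\to x$, then $L(v)$ contains the triangle $x\to r\to j\to x$, which is
impossible.
If $x\to v$, then the triangle $x\to v\to j\to x$ contradicts Step~2.
This proves (b).

\smallskip
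\noindent{\bf Step 4.}
\emph{The mutation at $r$ preserves {\rm(K1)--(K3)}.}
A new arrow $j\to r$ comes from an old arrow $r\to j$.
If $g_r\ge0$, then $g'_j=g_j>0$.
If $g_r<0$, then (a) and \eqref{eq:gap} give
\begin{equation}
\label{eq:type-one}
g'_j=g_j-b_{r,j}|g_r|>-|g_r|=-g'_r.
\end{equation}
This proves (K2).
If $g'_r<0$, then the old arrow $x\to r$ is short, and \eqref{eq:gap} gives
$g'_x=g_x+b_{x,r}g_r<g_r$.
So the new arrow $r\to x$ is short, which proves (K3).

For (K1), the triangles that avoid $r$ are covered by Lemma~\ref{lem:fork}(3) and
(A2).
Let $r\to i\to j\to r$ be a new triangle containing a short arrow.
By (K2), this arrow is $r\to i$ or $i\to j$.
Since $g'_i=g_i+b_{i,r}[g_r]_+$, in either case the old arrow $i\to r$ is short.
By \eqref{eq:D}, it suffices to check that $D(i,r,j)\ge0$ for the old pair.
This holds by (K1) if the old arrow between $i$ and $j$ is $j\to i$.
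If it is $i\to j$, it holds by (a), (b) and Step~1.

\smallskip
\noindent{\bf Step 5.}
\emph{The process stops.}
Put $\Phi=\sum_{g_v<0}(n+1)^{|g_v|}$.
If $g_r<0$, then the term of $r$ disappears.
By (a) and \eqref{eq:type-one}, it is replaced by at most $n-1$ terms with smaller
exponents, so $\Phi$ decreases.
If $g_r>0$, then $g_r<\rho$, the component $g_x$ increases, and no component other
than $g_r$ decreases.
So a term $(n+1)^\rho$ is replaced by at most two terms with smaller exponents,
and $\Phi$ decreases again.

If $g_r=0$, then $\g$ and $x$ do not change.
The arrow $x\to r$ is reversed.
Any other arrow at $x$ that changes has its other end at an old out-neighbor $j$ of
$r$, where $g_j>0$.
So the number of arrows $x\to v$ with $g_v=0$ decreases, and there are fewer than
$n$ such steps in a row.
Hence we eventually reach $\Phi=0$.
\end{proof}

Now let $I$ span a mutation-cyclic subquiver on three vertices.
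All quivers in its mutation class are oriented triangles, and a mutation replaces
one weight $c$ by $ab-c$, where $a$ and $b$ are the other two.
A member of the class with the least total weight satisfies $2c\le ab$ for each of
the three choices of $c$.
This forces all its weights to be at least $2$, so it is reduced.
Conversely, a reduced triangle is mutation-cyclic by Lemma~\ref{lem:fork}(2).
By \eqref{eq:D}, the number $D=D(\g)$ of the triangle $I$ is invariant under
mutations at indices in $I$.

\begin{corollary}
\label{cor:triangle}
Let $I$ be as above, and let $\g$ be the $\g$-vector of a rigid representation.
Mutations at indices in $I$ make $\g|_I$ nonnegative if $D(\g)\ge0$, and
nonpositive and nonzero if $D(\g)<0$.
In particular, $D(\g)=0$ implies $\g|_I=0$.
\end{corollary}

\begin{proof}
We may assume that the triangle is reduced.
If $D(\g)\ge0$, then $(B|_I,\g|_I)$ is admissible by Lemma~\ref{lem:quadratic}.
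If $D(\g)<0$, the same is true of $(-B|_I,-\g|_I)$, because \eqref{eq:quadratic} is
unchanged when both signs are reversed.
Apply Proposition~\ref{pr:descent}.
For the last assertion, note that the coefficients of $D$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:double}]
(1) Suppose that there is no obstruction in the mutation class, and let $\M$ be
rigid.
We claim that $(B,\g_\M)$ is admissible.
Property (A1) is Lemma~\ref{lem:quadratic}.
If (A2) fails for a triangle $I$, then by Corollary~\ref{cor:triangle} we may
assume, after mutations, that $\g|_I\le0$ and $g_k<0$ for some $k\in I$.
In Lemma~\ref{lem:copresentation} we then have $\Gamma_I(I^1)=0$.
So $M$ contains the injective hull of $S_k$ over $\Pcal_I/\mm^p$ for all large $p$.
Hence all paths of length $\dim M$ that end at $k$ vanish in $\Pcal_I$.
In an oriented triangle, every path of length $\dim M+2$ contains such a path.
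So $\Pcal_I$ is finite-dimensional and $I$ is an obstruction, a contradiction.
By Proposition~\ref{pr:descent}, some mutation of $\M$ has a nonnegative
$\g$-vector.
That representation is negative by Lemma~\ref{lem:proper}.

Conversely, suppose that some QP in the class has an obstruction $I$.
Since the conjecture is invariant under mutations, we may take this QP as the
initial one.
Let $M$ be the injective hull of $S_k$ over $\Pcal_I$, where $k\in I$.
The $\g$-vector of $(M,0)$ restricts to $-\e_k$ on $I$.
Hence $E(M,0)=\dim\End(M)-\dim M(k)=0$, and $D<0$ for this indecomposable
representation.

It remains to show that $D(\g_{\ell;t})\ge0$ for all $\ell$ and $t$.
This is clear for $t=t_0$.
Suppose that it holds at $t$, and that at an adjacent vertex $t'$ the new
$\g$-vector $\mathbf v$ has $D(\mathbf v)<0$.
For each of the other $n-1$ $\g$-vectors $\mathbf w$ at $t'$, consider
$D(\mathbf w)\mathbf v-D(\mathbf v)\mathbf w$.
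This is the $\g$-vector of a reachable representation, and $D$ vanishes on it.
By Corollary~\ref{cor:triangle}, these $n-1$ linearly independent vectors lie in
the subspace $\g|_I=0$.
This is impossible, since that subspace has dimension $n-3$.

(2) If $Q(B)$ is mutation-acyclic, we may assume that it is acyclic.
Then rigid representations are the rigid objects of the cluster category, and
they are reachable by \cite{bmrrt}.
Otherwise the mutation class of $B$ contains a minimal matrix.
The assertion then follows from (1), because finite-dimensionality of the Jacobian
algebra is invariant under mutations \cite[Corollary~6.6]{dwz1}.
\end{proof}

\end{document}
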